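\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\xp}{\underline{x}^\perp}
\newcommand{\uz}{\underline{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Atoms in strong magnetic fields:\\
A short proof of the high field limit\\ at fixed nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an atom with $N$ electrons and nuclear charge $Z$ in a constant
magnetic field $B$, with ground state energy $E(B,Z,N)$. Baumgartner,
Solovej and Yngvason proved that $E(B,Z,N)/(\ln B)^2$ converges, as
$B\to\infty$, to the ground state energy of $N$ bosons on a line with
delta interactions. We give a short, self-contained proof. The Coulomb
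potential is written as an integral of Gaussians, and each Gaussian width
is compared, without any error term, with an average of translates of the
delta-function Hamiltonian. Neither confinement to the lowest Landau band
nor superharmonicity is needed.
\end{abstract}

\section{Introduction}

In magnetic fields of the size found on neutron stars, an atom contracts
to a thin needle along the field and its binding becomes an essentially
one-dimensional problem. Background can be found in \cite{LSY94} and
\cite{RWHG94}. For $N$ electrons, a nucleus of charge $Z>0$ and the field
${\bf B}=(0,0,B)$, the Hamiltonian is
\begin{equation}
H_{B,Z,N}=\sum_{i=1}^N\Big(H^{(i)}_{\bf A}-\frac{Z}{|x_i|}\Big)
+\sum_{i<j}\frac1{|x_i-x_j|},\qquad
H_{\bf A}=[(\I\nabla+{\bf A})\cdot\boldsymbol\sigma]^2,
\end{equation}
where ${\bf A}(x)=\frac12{\bf B}\times x$ and
$\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.
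Its ground state energy is
\begin{equation}\label{E}
E(B,Z,N)=\inf\big\{\langle\Psi,H_{B,Z,N}\Psi\rangle:\
\Psi\in C_0^\infty(\R^{3N};\C^{2^N})\text{ antisymmetric},\
\|\Psi\|=1\big\}.
\end{equation}

For one electron, Avron, Herbst and Simon \cite{AHS81} obtained an
expansion for large $B$ that begins with
\begin{equation}\label{hyd}
E(B,Z,1)/Z^2=-\tfrac14(\ln B)^2+\ln B\,\ln\ln B+O(\ln B).
\end{equation}
Lieb, Solovej and Yngvason \cite{LSY94} treated heavy atoms and found a
one-dimensional density functional with delta interactions when
$B\gg Z^3$. The case of arbitrary fixed $Z$ and $N$ was settled by
Baumgartner, Solovej and Yngvason \cite{BSY00}. Brummelhuis and Duclos
\cite{BD06} later derived finer, norm resolvent estimates by a Feshbach
decomposition. These hold in each sector of fixed angular momentum, with
constants that depend on the sector.

The purpose of this paper is to give an elementary proof of the main
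theorem of \cite{BSY00}:

\begin{thm}[High field limit of the energy]\label{main}
Let $Z>0$ and $N\ge1$ be fixed. Define, as a quadratic form,
\begin{equation}
h_{Z,N}=\sum_{i=1}^N\big(-\partial_{z_i}^2-Z\delta(z_i)\big)
+\sum_{i<j}\delta(z_i-z_j),
\end{equation}
and let
$e(Z,N)=\inf\{\langle\phi,h_{Z,N}\phi\rangle:\phi\in C_0^\infty(\R^N),\
\|\phi\|=1\}$. Then
\begin{equation}
\lim_{B\to\infty}\frac{E(B,Z,N)}{(\ln B)^2}=e(Z,N).
\end{equation}
\end{thm}

The difficult half is the lower bound. The repulsion between two electrons
resembles $(\ln B)\,\delta(z_i-z_j)$ only when their transverse distance is
roughly $B^{-1/2}$, so one has to show that they gain nothing by moving
apart sideways. In \cite{BSY00} the problem is first reduced to the lowest
Landau band by the confinement theorem of \cite{LSY94}. The energy at
frozen transverse coordinates is then shown to be superharmonic in each of
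them. The proof is completed by a minimum principle, uniform estimates on
the approach to the delta function, and a bound on densities in the lowest
band.

We replace these steps by one inequality. Write $1/|x|$ as an integral of
Gaussians over their width $t$, with the measure $dt/t$. If two electrons
both feel the nuclear Gaussian of width $t$, they are close enough to feel
a repulsive Gaussian of width $\sqrt2\,t$. Along the field, these are the
very widths that arise from $h_{Z,N}$ when each particle is given an
independent Gaussian translation. Translations do not change the ground
state energy, and the factor $\sqrt2$ disappears because $dt/t$ is scale
invariant. The widths between $B^{-1/2}$ and $1$ add up to the coupling
constant $\ln B$, and all other widths are of lower order.

Several ingredients have predecessors. The Gaussian formula for $1/|x|$ is
classical, and treating the Coulomb potential scale by scale is familiar
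from the work of Fefferman and de la Llave \cite{FL86}; see also
\cite{HS02}. The freedom to translate one particle along the field already
underlies the superharmonicity proofs in \cite{LSY94} and \cite{BSY00}.
Those papers also borrow kinetic energy to control errors, as we do. Our
upper bound is essentially that of \cite{BSY00}. What appears to be new is
the comparison in Section~4. No result of the cited papers is used in the
proof.

We write $x=(x^\perp,z)$ with $x^\perp=(\xi,\eta)\in\R^2$, and
$\xp=(x_1^\perp,\dots,x_N^\perp)$, $\uz=(z_1,\dots,z_N)$. Operator
inequalities are meant as quadratic forms on smooth functions of compact
support. With $D_\xi=\I\partial_\xi-B\eta/2$ and
$D_\eta=\I\partial_\eta+B\xi/2$ we have
\begin{equation}
H_{\bf A}=K-\partial_z^2,\qquad
K=(\sigma_1D_\xi+\sigma_2D_\eta)^2=D_\xi^2+D_\eta^2-B\sigma_3 .
\end{equation}
The magnetic field enters the lower bound only through the consequences
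\begin{equation}\label{K}
K\ge0,\qquad D_\xi^2\le K+B.
\end{equation}
For normalized $\phi\in C_0^\infty(\R^N)$, let $n_i$ and $n_{ij}$ be the
probability densities of $z_i$ and $z_i-z_j$ under $|\phi|^2d\uz$. They are
continuous with compact support, and by definition
\begin{equation}\label{form}
\langle\phi,h_{Z,N}\phi\rangle
=\|\nabla\phi\|^2-Z\sum_i n_i(0)+\sum_{i<j}n_{ij}(0).
\end{equation}

Section~2 contains two one-body estimates, and Section~3 the upper bound.
The comparison with $h_{Z,N}$ is made in Section~4 and yields the lower
bound in Section~5.

\section{The Coulomb interaction at high $B$}

The first lemma is needed only for the upper bound. It is the usual
computation of the logarithm (cf.\ Lemma~2.1 of \cite{BSY00}), here for one
fixed smooth density.

\begin{lm}[The logarithm]\label{log}
If $\rho$ is a Schwartz function on $\R^3$, then for $0<s\le1$
\begin{equation}
\int\frac{\rho(x^\perp,z)}{\sqrt{s^2|x^\perp|^2+z^2}}\,dx
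=2\ln(1/s)\int\rho(x^\perp,0)\,dx^\perp+O(1).
\end{equation}
\end{lm}

\begin{proof}
Replacing $\rho(x^\perp,z)$ by $\rho(x^\perp,0)1_{\{|z|\le1\}}$ changes the
left side by at most
\[
\int\big|\rho(x^\perp,z)-\rho(x^\perp,0)1_{\{|z|\le1\}}\big|\,|z|^{-1}dx,
\]
which is finite and independent of $s$. With $r=|x^\perp|$,
\[
\int_{-1}^1\frac{dz}{\sqrt{s^2r^2+z^2}}
=2\ln(1/s)+2\ln\frac{1+\sqrt{1+s^2r^2}}{r}.
\]
The last logarithm is at most $|\ln r|+\ln(2+r)$ in absolute value, and
this is integrable against $|\rho(x^\perp,0)|$.
\end{proof}

For the lower bound we introduce, for $t>0$, the Gaussians
\begin{equation}
\gamma_t(z)=\frac{e^{-z^2/t^2}}{\sqrt\pi\,t},\qquad
w_t(x)=\frac{e^{-|x|^2/t^2}}{\sqrt\pi\,t}
=e^{-|x^\perp|^2/t^2}\gamma_t(z).
\end{equation}
Then $\gamma_t$ is an even probability density and
$\gamma_t*\gamma_t=\gamma_{\sqrt2t}$. Put
\begin{equation}
V_{a,b}(x)=2\int_a^b w_t(x)\,\frac{dt}t,\qquad 0\le a<b\le\infty.
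\end{equation}
The substitution $u=1/t$ and the bound $w_t\le1/t$ give, respectively,
\begin{equation}\label{gauss}
V_{0,\infty}(x)=\frac1{|x|},\qquad V_{b,\infty}(x)\le\frac2b .
\end{equation}
Widths below the magnetic length are controlled by the kinetic energy.

\begin{lm}[Small widths]\label{small}
Let $\eps>0$ and $B\ge7Z^2/\eps$. Then, on $C_0^\infty(\R^3;\C^2)$,
\begin{equation}
Z\,V_{0,B^{-1/2}}\le K-\eps\,\partial_z^2+7Z^2/\eps .
\end{equation}
\end{lm}

\begin{proof}
For $f\in C_0^\infty(\R;\C^2)$ and $c\in\R$ we have
$|(|f|^2)'|\le2|f|\,|\I f'+cf|$. Integrating from both ends of the line
gives the standard inequality
\begin{equation}\label{sob}
\sup|f|^2\le\|f\|\,\|\I f'+cf\| .
\end{equation}
Let $\|\psi\|=1$ and $k=\langle\psi,K\psi\rangle\ge0$. Apply (\ref{sob}) on
each line in the $z$ direction, with $c=0$, and then the Cauchy--Schwarz
inequality in $x^\perp$. Since $w_t\le e^{-\xi^2/t^2}\gamma_t(z)$, the
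result is
\[
\langle\psi,w_t\psi\rangle\le\|e^{-\xi^2/t^2}\psi\|\,\|\partial_z\psi\| .
\]
The same argument in the $\xi$ direction, with $c=-B\eta/2$, gives together
with (\ref{K})
\[
\|e^{-\xi^2/t^2}\psi\|^2\le(\pi/2)^{1/2}\,t\,\|D_\xi\psi\|
\le(\pi/2)^{1/2}\,t\,(B+k)^{1/2}.
\]
Now $2\int_0^{B^{-1/2}}t^{-1/2}dt=4B^{-1/4}$ and $4(\pi/2)^{1/4}<5$, so
\[
Z\langle\psi,V_{0,B^{-1/2}}\psi\rangle
\le5Z\,(1+k/B)^{1/4}\|\partial_z\psi\|
\le\eps\|\partial_z\psi\|^2+\frac{7Z^2}{\eps}\,(1+k/B).
\]
By the assumption on $B$, the last term is at most $7Z^2/\eps+k$.
\end{proof}

Note that (\ref{sob}) also shows $e(Z,N)\ge-NZ^2/4$, so $e(Z,N)$ is finite.

\section{Upper Bound}

The functions $u_m(x^\perp)=c_m(\xi+\I\eta)^{m-1}e^{-|x^\perp|^2/4}$,
$m=1,\dots,N$, are orthonormal for suitable constants $c_m$. At $B=1$ they
satisfy $(D_\xi+\I D_\eta)u_m=0$, so $K$ annihilates them in the spin state
$\sigma_3=1$. Give every electron this spin, fix a normalized
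$\phi\in C_0^\infty(\R^N)$, and put
\begin{equation}\label{trial}
\Phi(\xp,\uz)=\frac1{\sqrt{N!}}\sum_{\tau\in S_N}{\rm sgn}(\tau)\,
\phi_\tau(\uz)\prod_{m=1}^Nu_m(x^\perp_{\tau(m)}),
\end{equation}
where $\phi_\tau(\uz)=\phi(z_{\tau(1)},\dots,z_{\tau(N)})$. This is an
antisymmetric Schwartz function. The $N!$ products in (\ref{trial}) are
orthonormal in $L^2(\R^{2N})$. Hence
\begin{equation}\label{marg}
\int|\Phi|^2d\xp=\frac1{N!}\sum_\tau|\phi_\tau|^2,\qquad
\|\Phi\|=1,\qquad\|\nabla_{\uz}\Phi\|=\|\nabla\phi\| .
\end{equation}

With $L=\ln B$ our trial function is
\[
\Psi_B(\xp,\uz)=(BL)^{N/2}\,\Phi(B^{1/2}\xp,L\uz).
\]
It may be used in (\ref{E}), because smooth symmetric cutoffs approximate
it in the Schwartz topology. It is normalized, it is annihilated by every
$K^{(i)}$, and its kinetic energy is $L^2\|\nabla\phi\|^2$.

Let $\rho$ be the probability density of $x_i$, or of $x_i-x_j$, under
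$|\Phi|^2$. It is a Schwartz function independent of $B$. By
Lemma~\ref{log} with $s=LB^{-1/2}$, the expectation of $1/|x_i|$, or of
$1/|x_i-x_j|$, in the state $\Psi_B$ equals
\[
L\int\frac{\rho(x^\perp,z)}{\sqrt{s^2|x^\perp|^2+z^2}}\,dx
=L^2\int\rho(x^\perp,0)\,dx^\perp+O(L\ln L).
\]
The integral on the right is the density at zero of $z_i$, or of $z_i-z_j$,
for the distribution in (\ref{marg}). Since the form (\ref{form}) is
invariant under permutations, summing all terms gives
\[
\langle\Psi_B,H_{B,Z,N}\Psi_B\rangle
=L^2\langle\phi,h_{Z,N}\phi\rangle+O(L\ln L).
\]
Dividing by $L^2$, letting $B\to\infty$ and then taking the infimum over
$\phi$, we have proved

\begin{proposition}[Upper bound]\label{upper}
\begin{equation}
\limsup_{B\to\infty}\frac{E(B,Z,N)}{(\ln B)^2}\le e(Z,N).
\end{equation}
\end{proposition}

{\it Remark.} Omitting ${\rm sgn}(\tau)$ in (\ref{trial}) gives the same
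bound for bosonic electrons. Also, $e(Z,N)$ coincides with the bosonic
ground state energy of $h_{Z,N}$. Indeed, the symmetric $H^1$ function
$(\frac1{N!}\sum_\tau|\phi_\tau|^2)^{1/2}$ has the same potential energy as
$\phi$ and, by the Cauchy--Schwarz inequality, no more kinetic energy.

\section{Averaging over translations}

There is no magnetic field in this section. We write
$T=-\sum_i\partial_{z_i}^2$.

\begin{lm}[Smeared delta functions]\label{smear}
For all $g,t>0$ and $q_1,\dots,q_N\in[0,1]$,
\begin{equation}\label{eq:smear}
T-gZ\sum_iq_i\gamma_t(z_i)
+g\sum_{i<j}q_iq_j\gamma_{\sqrt2t}(z_i-z_j)\ \ge\ g^2e(Z,N).
\end{equation}
\end{lm}

\begin{proof}
Let $\phi\in C_0^\infty(\R^N)$ be normalized and let
$\underline y\in\R^N$. Using $g^{-N/2}\phi(\underline y+\uz/g)$ as a trial
function for $h_{Z,N}$, we get from (\ref{form})
\begin{equation}\label{shift}
\|\nabla\phi\|^2-gZ\sum_in_i(y_i)+g\sum_{i<j}n_{ij}(y_i-y_j)\ \ge\
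g^2e(Z,N).
\end{equation}
Average this over independent random variables $y_1,\dots,y_N$, chosen as
follows. With probability $q_i$ the variable $y_i$ is drawn from the
density $\gamma_t$. Otherwise it is placed at the point $iR$.

Now let $R\to\infty$. Since $n_i$ and $n_{ij}$ are bounded with compact
support, a term contributes nothing in the limit if one of its variables
has been placed at such a point. Thus the averages of $n_i(y_i)$ and
$n_{ij}(y_i-y_j)$ tend to
\[
q_i\int n_i\,\gamma_t\qquad\text{and}\qquad
q_iq_j\int n_{ij}\,(\gamma_t*\gamma_t),
\]
respectively. This gives (\ref{eq:smear}) in the state $\phi$.
\end{proof}

\begin{thm}[Comparison with the delta-function model]\label{comp}
For all $0<a<b<\infty$ and $\theta>0$, on
$C_0^\infty(\R^{3N};\C^{2^N})$,
\begin{equation}\label{eq:comp}
\theta\,T-Z\sum_iV_{a,b}(x_i)+\sum_{i<j}\frac1{|x_i-x_j|}\ \ge\
\frac{[2\ln(b/a)]^2}{\theta}\,e(Z,N).
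\end{equation}
\end{thm}

\begin{proof}
The operator acts neither on the spins nor by derivatives in $\xp$, so we
may keep these variables fixed. For $t>0$ choose
$q_i=e^{-|x_i^\perp|^2/t^2}$. Since
$\frac12|x_i^\perp-x_j^\perp|^2\le|x_i^\perp|^2+|x_j^\perp|^2$, we have
\[
q_i\gamma_t(z_i)=w_t(x_i),\qquad
q_iq_j\gamma_{\sqrt2t}(z_i-z_j)\le w_{\sqrt2t}(x_i-x_j).
\]
Let $\ell=2\ln(b/a)$. Lemma~\ref{smear} with $g=\ell/\theta$, multiplied by
$\theta$, gives
\[
\theta\,T-\ell Z\sum_iw_t(x_i)+\ell\sum_{i<j}w_{\sqrt2t}(x_i-x_j)\ \ge\
\frac{\ell^2}\theta\,e(Z,N).
\]
Integrate this against the probability measure $2\,dt/(\ell t)$ on $[a,b]$.
The attraction becomes $-Z\sum_iV_{a,b}(x_i)$. The repulsion becomes
$\sum_{i<j}V_{\sqrt2a,\sqrt2b}(x_i-x_j)$, which by (\ref{gauss}) is at most
the Coulomb repulsion.
\end{proof}

\section{Lower Bound}

\begin{proposition}[Lower bound]\label{lower}
If $0<\eps<1$ and $B>\max\{1,7Z^2/\eps\}$, then
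\begin{equation}\label{eq:lower}
E(B,Z,N)\ge\frac{(\ln B)^2}{1-\eps}\,e(Z,N)
-N\Big(2Z+\frac{7Z^2}\eps\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $a=B^{-1/2}$. By (\ref{gauss}), $1/|x|\le V_{0,a}(x)+V_{a,1}(x)+2$.
Therefore
\begin{align*}
H_{B,Z,N}\ \ge\ {}&(1-\eps)\,T-Z\sum_iV_{a,1}(x_i)
+\sum_{i<j}\frac1{|x_i-x_j|}\\
&+\sum_i\Big(K^{(i)}-\eps\,\partial_{z_i}^2-ZV_{0,a}(x_i)\Big)-2NZ .
\end{align*}
By Theorem~\ref{comp} the first line is at least
$(1-\eps)^{-1}(\ln B)^2e(Z,N)$. By Lemma~\ref{small}, applied with the
other electrons held fixed, each bracket in the second line is at least
$-7Z^2/\eps$.
\end{proof}

Divide (\ref{eq:lower}) by $(\ln B)^2$, let $B\to\infty$, and then let
$\eps\to0$. Together with Proposition~\ref{upper} this proves
Theorem~\ref{main}. The lower bound uses no symmetry of the wave function,
so the limit is the same for fermions and for bosons.

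\section{Conclusions}

The lower bound in the high field limit follows from the single inequality
(\ref{eq:comp}), which involves no magnetic field and no limit. The field
serves only to fix the smallest relevant width, $B^{-1/2}$. The argument
is also quantitative. Splitting the widths in Section~5 at $b=1/\ln B$
instead of $b=1$, and taking $\eps=1/\ln B$, gives
\begin{equation}
E(B,Z,N)\ge(\ln B-2\ln\ln B)^2\,e(Z,N)-O(\ln B)
\end{equation}
for fixed $Z$ and $N$. Since $e(Z,1)=-Z^2/4$, this lower bound reproduces
both terms of (\ref{hyd}) when $N=1$.

\end{document}
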